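\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{On the symplectic automorphisms of the instanton quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

In this paper we determine the group
$$\sG=\Aut_R\bigl(\cx\ol Q;c\bigr),\qquad c=[a,a^\ast]+[x,x^\ast]+[y,y^\ast],$$
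of non-commutative symplectomorphisms of the instanton quiver. The quiver $Q$ has two vertices $1,2$, a loop $a$ at $1$, an arrow $x$ from $2$ to $1$ and an arrow $y$ from $1$ to $2$. Its double is $\ol Q$, the ring $R=\cx\pi_1\oplus\cx\pi_2$ is spanned by the trivial paths, and $\sG$ consists of the $R$-automorphisms of the path algebra which fix $c$. We write $b=a^\ast$ and $z=xy$.

The group $\sG$ acts on the moduli spaces $N_{k,\tau}$ of framed rank two instantons, which for $\tau\neq0$ live on a non-commutative ${\mathbb R}^4$. Bielawski and Pidstrygach \cite{BP} proved that the {\em tame} automorphisms, i.e. the products of affine and triangular ones, act transitively if $\tau\neq 0$. They left open the question whether every element of $\sG$ is tame. The model for this question is the group $\sC$ of automorphisms of $\cx\langle a,b\rangle$ fixing $[a,b]$. It is transitive on the Calogero--Moser spaces \cite{BW}, and by the theorem of Czerniakiewicz and Makar-Limanov \cite{Cz,ML1} all of its elements are tame.

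We show that the answer is negative, and we find all the missing automorphisms. They arise because $z$ can be used as a coefficient on both sides of $a$ and $b$. Let $\cx[z_0,z_1]$ act on loops at the vertex $1$ by $z_0^iz_1^j\cdot f=z^ifz^j$, and let $S\subset\cx[z_0,z_1]$ be the ring of symmetric polynomials. The linear action of $SL(2,S)$ on $(a,b)$ extends to an embedding in $\sG$. Call
$$w=\alpha\cdot a+\beta\cdot b\qquad(\alpha,\beta\in S\text{ coprime})$$
a {\em primitive form}. Each necklace (cyclic polynomial) $H(z,w)$ has a polynomial Hamiltonian flow $\Lambda_w(H)\in\sG$. It fixes $x,y,w$, and
$$a\mapsto a-\beta\cdot\partial_wH,\qquad b\mapsto b+\alpha\cdot\partial_wH.$$
The $\Lambda_a(H)$ are the strictly triangular automorphisms of \cite{BP}.

Let $\sH\subset\sG$ be the stabiliser of $x$ and $y$. Let $\sL\subset\sH$ consist of the elements which are affine in $(a,b)$. It permutes the lines $\cx w$ through its linear part $SL(2,S)$. We denote by $\sL_w$ the stabiliser of $\cx w$, and by $\sT_w$ the group generated by $\sL_w$ and all $\Lambda_w(H)$. Finally, $GL(2,\cx)$ acts linearly on $x,y,x^\ast,y^\ast$, and $B$ is its lower triangular subgroup.

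\begin{theorema}\label{main} The group $\sG$ is generated by $GL(2,\cx)$, $SL(2,S)$ and the automorphisms $\Lambda_w(H)$. Moreover:
\begin{itemize}
\item[(i)] $\sG$ is the free product of $\sG_1=\sC\times GL(2,\cx)$ and $\sG_2=\sH\rtimes(\cx^\ast)^2$, amalgamated over $\sC\times B$.
\item[(ii)] $\sH$ is the free product of $\sL$ and of the groups $\sT_w$, one for each $SL(2,S)$-orbit of lines $\cx w$, with each $\sL_w$ amalgamated.
\end{itemize}
\end{theorema}

This is a theorem of Jung--van der Kulk type for a group which acts on a free algebra of rank six, namely the algebra of loops at the vertex $1$. We know of no earlier result of this kind for a doubled quiver whose underlying graph has more than one cycle. It settles the question of \cite{BP} in a strong form.

\begin{theorema}\label{wild} Put $w=za+az+zbz$ and $t=aw+wa+bzw+wzb+wz^2w$. The symplectic automorphism which fixes $x,y$ and acts by
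$$a\mapsto a-zwz,\quad b\mapsto b+zw+wz,\quad x^\ast\mapsto x^\ast+yt,\quad y^\ast\mapsto y^\ast+tx$$
is not tame. Furthermore, $\sG$ has a free quotient of infinite rank. In particular, $\sG$ is not generated by its algebraic subgroups, and the normal closure of the tame group is a proper subgroup.
\end{theorema}

On the other hand, wildness disappears after a single stabilisation.

\begin{theorema}\label{stable} Every element of $\sG$ becomes tame when a second loop is added to $Q$ at the vertex $1$.
\end{theorema}

The example in Theorem \ref{wild} is a symplectic relative of the Anick automorphism of the free algebra of rank three, whose wildness was proved by Umirbaev \cite{U}. The use of Cohn's matrix to study automorphisms fixing a variable $z$ is due to Drensky and Yu \cite{DY}, and Belov-Kanel and Yu \cite{BY} proved that such automorphisms of the free algebra of rank three are stably tame. These results have a bearing only on the subgroup $\sH$. Mencattini and Tacchella \cite{MT} used Nagao's theorem to map $GL(2,\cx[a^\ast])$ into the tame group. The free quotient comes from an equivariant version of the theorem of Krsti\'c and McCool \cite{KM}, and the proof of Theorem \ref{stable} uses a variant of Smith's trick \cite{Sm}.

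The main work is to prove that the listed elements generate $\sG$. An element of $\sG$ acts on the pair $(x,y^\ast)$ through a $2\times2$ matrix over a free algebra, and such a matrix has a continued fraction expansion. We show that the first partial quotient can always be removed by an element of $\sH$. To do so we study leading forms of locally nilpotent derivations, a technique which goes back to Rentschler \cite{Re} and Makar-Limanov \cite{ML2}, and combine it with the double Poisson bracket of Van den Bergh \cite{VdB}.

\section{Hamiltonian derivations of the path algebra}

Write $\sA=\cx\ol Q$, with $x,y^\ast\in\pi_1\sA\pi_2$ and $y,x^\ast\in\pi_2\sA\pi_1$. The elements we consider lie in one of the spaces $\pi_i\sA\pi_j$. A product of two such elements, nonzero and composable, is nonzero. We have $c=c_1+c_2$ with
$$c_1=[a,b]+xx^\ast-y^\ast y,\qquad c_2=yy^\ast-x^\ast x,$$
and $\sG$ fixes both summands. The algebra $\sA_1=\pi_1\sA\pi_1$ is free on $z,a,b,xx^\ast,y^\ast y,y^\ast x^\ast$. We put $F=\cx\langle z,a,b\rangle\subset\sA_1$.

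The {\em degree} is the grading in which $x,y$ have degree $0$, $a,b$ have degree $1$, and $x^\ast,y^\ast$ have degree $2$. The component of $f$ of degree $k$ is $f_{[k]}$. For a polynomial $\lambda(z_0,\dots,z_k)$ we define $\lambda\cdot u_1\cdots u_k$ by linearity and
$$z_0^{i_0}\cdots z_k^{i_k}\cdot u_1\cdots u_k=z^{i_0}u_1z^{i_1}\cdots u_kz^{i_k}.$$
As usual, $\partial_u(u_1\cdots u_n)=\sum_{u_i=u}u_{i+1}\cdots u_nu_1\cdots u_{i-1}$ is the necklace derivative.

\subsection{The derivations $D_f$}
Given $f\in\pi_i\sA\pi_j$, adjoin a new arrow $\eta=\pi_j\eta\pi_i$, the {\em parameter}. Let $D_f=D_f^\eta$ be the derivation of $\sA\langle\eta\rangle$ which kills $R$ and $\eta$, and satisfies
$$D_fu^\ast=\partial_u(f\eta),\qquad D_fu=-\partial_{u^\ast}(f\eta)\qquad(u=a,x,y).$$
If $f$ and $g$ are paths, then
\begin{equation}D_fg=\sum\pm\, g_1f_2\,\eta\,f_1g_2.\label{D}\end{equation}
The sum is over all decompositions $f=f_1uf_2$, $g=g_1u^\ast g_2$, where $u$ is an arrow of $\ol Q$ and $u^{\ast\ast}=u$. The sign is $+$ exactly when $u\in Q$. This is the double bracket of \cite{VdB}. It follows that
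\begin{equation}D_fg=\sum r\eta s\ \Longrightarrow\ D_gf=-\sum s\eta r,\qquad D^\eta_{fg}=D_f^{g\eta}+D_g^{\eta f},\qquad D_fc=[f,\eta].\label{rules}\end{equation}
We say that $f,g$ are {\em in involution} if $D_fg=0$, that $f$ is {\em isotropic} if $D_ff=0$, and that $f$ is {\em locally nilpotent} if $D_f$ is. An element is in involution with an arrow $u$ if and only if it does not contain $u^\ast$. The next lemma shows that these notions are invariant under $\sG$.

\begin{lemma}\label{inv} If $\phi\in\sG$, then $\phi D_f\phi^{-1}=D_{\phi(f)}$.\end{lemma}
\begin{proof} The difference $D$ of the two sides maps arrows to $\sA\eta\sA$ and kills $c$. Thus $\sum\pm[Du,u^\ast]=0$, with $u$ running over $\ol Q$. If $D\neq0$, choose a path $r\eta s$ occurring in some $Du$, with $s$ as long as possible. Then $r\eta su^\ast$ does not cancel, which is a contradiction.\end{proof}

\begin{lemma}\label{closed} Suppose that $g$ and $h$ are killed by a power of $D_f$, that $gh\neq0$, and that $D_f(gh)=0$. Then $D_fg=D_fh=0$.\end{lemma}
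\begin{proof} We have $gh=e^{D_f}(g)\,e^{D_f}(h)$, and degrees in $\eta$ add under multiplication.\end{proof}

\begin{lemma}\label{prim} Let $w=\alpha\cdot a+\beta\cdot b$, with $\alpha,\beta\in\cx[z_0,z_1]$ coprime. Then $w$ is isotropic if and only if $\alpha,\beta\in S$. In this case $w$ is locally nilpotent. The elements in involution with $x,y$ and $w$ form the subalgebra $L_w$ generated by $R,x,y,w$, and $w\mapsto a$ defines an isomorphism $L_w\simeq\cx Q$.\end{lemma}
\begin{proof} Let ${}^\circ$ exchange $z_0$ and $z_1$. We have $D_wa=-\beta^\circ\cdot\eta$ and $D_wb=\alpha^\circ\cdot\eta$. Thus $w$ is isotropic if and only if $\beta\alpha^\circ=\alpha\beta^\circ$. By coprimality this means $(\alpha^\circ,\beta^\circ)=\pm(\alpha,\beta)$. The minus sign would make both polynomials divisible by $z_0-z_1$. Local nilpotency follows, since $D_w$ kills $x,y$, and $D_wx^\ast$, $D_wy^\ast$ do not contain $x^\ast,y^\ast$.

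An element in involution with $x$ and $y$ does not contain $x^\ast,y^\ast$, so it remains to find the kernel of $D_w$ on $F$. The part of $F$ of degree $k$ is $\cx[z_0,\dots,z_k]\otimes(\cx^2)^{\otimes k}$. A tensor is killed by $D_w$ exactly when it is a multiple of $w(z_0,z_1)\otimes\dots\otimes w(z_{k-1},z_k)$ by a rational function. The components of this product have no common factor, so the rational function is a polynomial.\end{proof}

For $H\in\cx\langle z,w\rangle$ we set $\eta=\pi_1$ in $D_H$. The resulting derivation depends only on the necklace of $H$. It is locally nilpotent and kills $c$ and $L_w$. Its exponential is $\Lambda_w(H)$.

\subsection{The matrix of an automorphism}
Put $\mathbf i=(x,y^\ast)^T$ and $\mathbf j=(-x^\ast,y)$, so that $c_2=\mathbf j\mathbf i$. The entries of $\mathbf i$ form a basis of the left $\sA_1$-module $\pi_1\sA\pi_2$, and those of $\mathbf j$ form a basis of the right module $\pi_2\sA\pi_1$. Since $\mathbf jM\mathbf i$ determines $M$, every $\phi\in\sG$ satisfies (cf. \cite[Proposition 6.1]{BP})
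\begin{equation}\phi(\mathbf i)=M_\phi\mathbf i,\qquad\phi(\mathbf j)=\mathbf jM_\phi^{-1},\qquad M_\phi\in GL(2,\sA_1),\qquad M_{\phi\psi}=\phi(M_\psi)M_\phi.\label{M}\end{equation}
If $M_\phi=1$, then $\phi^{\pm1}(a)$ and $\phi^{\pm1}(b)$ are in involution with $x,y,x^\ast,y^\ast$, and so $\phi\in\sC$. Therefore $\sG_1$ consists of the $\phi$ with constant $M_\phi$. The group $\sG_2$ consists of those with lower triangular $M_\phi$.

We shall use Cohn's version of Nagao's theorem \cite{C1,C2}: for a free algebra $A$ over a field $K$,
\begin{equation}GL(2,A)=GL(2,K)\ast_{B(K)}B(A),\label{nagao}\end{equation}
where $B(\cdot)$ denotes the invertible lower triangular matrices.

\begin{lemma}\label{H} (a) Every $\psi\in\sH$ preserves $F$, and there is a $t=t_\psi\in F$ with
$$\psi(x^\ast)=x^\ast+yt,\qquad\psi(y^\ast)=y^\ast+tx,\qquad[\psi(a),\psi(b)]+[z,t]=[a,b].$$
Conversely, an automorphism of $F$ fixing $z$, together with a solution $t$ of the last equation, defines an element of $\sH$.

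(b) The elements of $\sH$ which preserve the grading by degree form a copy of $SL(2,S)$.\end{lemma}
\begin{proof} (a) The matrix $M_\psi$ is lower unitriangular, and we let $t$ be its lower left entry. The elements $\psi(a),\psi(b)$ are in involution with $x,y$, so they lie in $F$. The last equation is $\psi(c_1)=c_1$. It gives $[z,t]\in F$, hence $t\in F$. The converse is clear.

(b) Such a $\psi$ acts on $(a,b)$ by a matrix $g\in GL(2,\cx[z_0,z_1])$. Its entries are symmetric by Lemmas \ref{inv} and \ref{prim}. Its determinant is constant, and putting $z=0$ shows that it is $1$. Conversely, let $g\in SL(2,S)$. Then $[\psi(a),\psi(b)]-[a,b]$ is a tensor over $\cx[z_0,z_1,z_2]$ which vanishes for $z_0=z_2$. Since $[z,\cdot]$ is multiplication by $z_0-z_2$, there is a unique solution $t$ of degree $2$.\end{proof}

Two elements of $\sH$ with the same action on $F$ differ by some $\Lambda_a(H)$ with $H\in\cx[z]$, because the centraliser of $z$ is $\cx[z]$.

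\section{Leading forms}

For $m\geq1$ and $0\leq\gamma\leq1$, give the arrows the {\em weights}
$$a\mapsto1,\qquad b\mapsto m,\qquad x,y\mapsto\gamma/2,\qquad x^\ast,y^\ast\mapsto1+m-\gamma/2.$$
Parameters have weight $0$. The operation $(f,g)\mapsto D_fg$ lowers the total weight by $m+1$. The {\em order} of a path is the number of its letters $b,x^\ast,y^\ast$.

We use degree functions $d$ of two kinds. Each assigns to $f\neq0$ a {\em leading form} $\bar f\in\sA$, which is homogeneous of weight $d(f)$.

For the {\em first kind}, $m=1$ and $\bar f$ is the component of $f$ of highest weight. If $\gamma=0$, then $d$ is the degree.

The {\em second kind} depends on a primitive form $w$ and on $m>1$, and here $\gamma=0$. It treats $w$ as if it were $a$, although $w$ need not be the image of $a$ under an automorphism. Take three parameters $\eta_x,\eta_y,\eta_w$ and put
$$\Phi=\exp\bigl(D_x^{\eta_x}+D_y^{\eta_y}+D_w^{\eta_w}\bigr).$$
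Let $\nu(f)$ be the total degree of $\Phi(f)$ in these parameters, and $\sigma(f)$ its part of degree $\nu(f)$. We check below that $\sigma(f)\in L_w\langle\eta_x,\eta_y,\eta_w\rangle$. We identify this algebra with $\sA$ by
$$w\mapsto a,\qquad\eta_w\mapsto b,\qquad\eta_x\mapsto x^\ast,\qquad\eta_y\mapsto y^\ast.$$
Then $\sigma(f_{[k]})$ has degree $k$ and order $\nu(f_{[k]})$. We define
\begin{equation}d(f)=\max_k\bigl(k+(m-1)\nu(f_{[k]})\bigr),\qquad\bar f=\sum\sigma(f_{[k]}),\label{second}\end{equation}
where the sum is over those $k$ for which the maximum is attained. Equivalently, $\bar f$ is the top component of $\Phi(f)$ for the grading which extends the degree and gives $\eta_w,\eta_x,\eta_y$ the values $m,m+1,m+1$.

For both kinds, $\ol{fg}=\bar f\bar g$, and $\ol{f+g}=\bar f$ if $d(g)<d(f)$. For the second kind, not every homogeneous element need be a leading form. However, $x,y,a$ are leading forms, and so is $\kappa\cdot b$ for some nonzero $\kappa\in S$.

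\begin{proposition}\label{lead} (a) If $f,g$ are in involution, then so are $\bar f,\bar g$.

(b) If $f$ is locally nilpotent, then every leading form is killed by a power of $D_{\bar f}$.

(c) Let $d$ be of the second kind, and let $H$ be homogeneous of degree $m+1$. Then $\Lambda_w(H)$ preserves $d$, and $\ol{\Lambda_w(H)f}=\Lambda_a(H)\bar f$.\end{proposition}
\begin{proof} For $g\in\sA\langle\eta\rangle$ with $d(g)\leq e$, write $[g]_e=\bar g$ if $d(g)=e$, and $[g]_e=0$ otherwise. All three statements follow by iterating the formulae
\begin{equation}d(D_fg)\leq e':=d(f)+e-m-1,\qquad[D_fg]_{e'}=D_{\bar f}[g]_e.\label{compat}\end{equation}
They are obvious for the first kind.

For the second kind, we evaluate on the symplectic vector spaces of representations of $\ol Q$ in $(\cx^k,\cx^l)$ with $l\geq k$, substituting constant matrices for the parameters. These representations separate non-commutative polynomials. On them, $D_f$ is the Hamiltonian vector field of $\tr f\eta$.

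The matrix entries $\mathbf q$ of $x,y,w$ Poisson commute, and their number is half the dimension. They are independent at a general point, where no pair of eigenvalues of $z$ is a common zero of $\alpha$ and $\beta$. Complete them locally to Darboux coordinates $(\mathbf q,\mathbf p)$. Then $\Phi$ is the translation of $\mathbf p$ by the entries of $\eta_x,\eta_y,\eta_w$. Hence the entries of $f$ are polynomials in $\mathbf p$ of degree at most $\nu(f)$. Their parts of degree $\nu(f)$ are the entries of $\sigma(f)$, with $\mathbf p$ in place of the parameters.

In particular, $\sigma(f)$ is killed by $D_x,D_y,D_w$, taken with new parameters. By Lemma \ref{prim}, it lies in $L_w\langle\eta_x,\eta_y,\eta_w\rangle$. Moreover, computing the Poisson bracket in the coordinates $(\mathbf q,\mathbf p)$ shows that $\nu(D_fg)\leq\nu(f)+\nu(g)-1$, and that the part of this order is $D_{\sigma(f)}\sigma(g)$. Since $(f,g)\mapsto D_fg$ lowers the degree by $2$, we obtain \eqref{compat}.\end{proof}

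\begin{lemma}\label{factor} Let $f$ be locally nilpotent and isotropic, and suppose that $\bar f=gh$, where $g,h$ are leading forms. Then $g$ and $h$ are isotropic and in involution with each other.\end{lemma}
\begin{proof} By Proposition \ref{lead} and Lemma \ref{closed}, $h$ is in involution with $\bar f$. Thus $D_h(g)h+gD_hh=0$, which implies $D_hh\in\sA\eta\sA h$. By the first rule in \eqref{rules}, $D_hh\in\sA h\,\eta\,\sA h$. The weight of $D_hh$ is less than twice that of $h$, and all weights are non-negative. Therefore $D_hh=0$, and then $D_hg=0$. Exchanging left and right gives $D_gg=0$.\end{proof}

\section{Homogeneous isotropic elements}

In this section $\gamma=0$. We use twice the following observation. If $\mu(z_0,\dots,z_m)$ is a polynomial invariant under cyclic permutations, then $\mu\cdot a^m=\partial_aH$ for $H=(m+1)^{-1}a(\mu\cdot a^m)$. Throughout, $H$ is a necklace in $z,a$ of degree $m+1$, with $H=0$ if $m$ is not an integer.

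The first lemma is an analogue of the homogeneous case of Rentschler's theorem.

\begin{lemma}\label{rent} Let $h\in F$ be isotropic and homogeneous of positive weight, and let $D_h$ be locally nilpotent on $F$. Then $h$ and all its factors in $F$ lie in $\cx\langle z,w\rangle$, where $w$ is a primitive form if $m=1$, while $w=a$ or $w=b+\partial_aH$ if $m>1$.\end{lemma}
\begin{proof} Let $K=\cx(\zeta)$ and $F_K=K\langle z,a,b\rangle$. Consider words in $z,a,b,\eta$ which are not powers of $z$. In such a word, replace the final power of $z$ by the same power of $\zeta$. This defines an injective linear map $f\mapsto f^\flat$ into the free left $F_K\langle\eta\rangle$-module with basis $a,b,\eta$. The derivations $D_g$, $g\in F$, kill $z$, and they act on this module compatibly.

Write $h^\flat=h_aa+h_bb$. Treating the initial powers of $z$ in the same way, we get an element $ah^a+bh^b\neq0$. By \eqref{D}, the coefficient of $\eta$ in $(D_hh)^\flat$ is $h_bh^a-h_ah^b$. Thus $h_a,h_b$ are right linearly dependent. Since $F_K$ is a free ideal ring \cite{C2}, they generate a principal right ideal, so that
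$$h^\flat=gv,\qquad v=q_aa+q_bb,\qquad q_aF_K+q_bF_K=F_K.$$
Factors of homogeneous elements are homogeneous, and one of $q_a,q_b$ must have weight $0$. If $m=1$, then $q_a,q_b$ are coprime elements of $K[z]$. If $m>1$, then either $q_b=0$ and $q_a\in K$, or $q_b\in K$ and $q_a\in K\langle z,a\rangle$. After rescaling, $v=w^\flat$, where
\begin{itemize}
\item $m=1$ and $w=\alpha\cdot a+\beta\cdot b$, with $\alpha,\beta\in\cx[z_0,z_1]$ coprime; or
\item $m>1$ and $w=a$; or
\item $m>1$ and $w=b\kappa(z)+\lambda\cdot a^m$, with $\kappa\neq0$.
\end{itemize}
The proof of Lemma \ref{closed} applies in our free module, and gives $D_hw=0$. Hence $D_wh=0$, i.e.
\begin{equation}D_w(g)\,v+g\,D_wv=0.\label{gv}\end{equation}

In the first case, the coefficient of $\eta$ in \eqref{gv} gives $D_wv=0$. Lemma \ref{prim} shows that $w$ is primitive and $h\in\cx\langle z,w\rangle$. In the second case $h$ does not contain $b$.

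In the third case $D_wv$ does not contain $b$. The coefficient of $b$ in \eqref{gv} gives $D_wg=0$, and so $w$ is isotropic. By \eqref{D}, this says that $\lambda(z_0,\dots,z_m)/\kappa(z_m)$ is invariant under cyclic permutations. It is therefore a polynomial, and $w=(b+\partial_aH)\kappa(z)$. Now $h$ is in involution with $\Lambda_a(H)b$. Thus $\Lambda_a(-H)h$ does not contain $a$, and $h\in\cx\langle z,b+\partial_aH\rangle$.

In each case the subalgebra we found is the kernel on $F$ of a locally nilpotent derivation $D_w$ (with $\kappa=1$ in the third case). It contains the factors of $h$ by Lemma \ref{closed}.\end{proof}

In one situation we shall have to do without local nilpotency.

\begin{lemma}\label{square} Let $m>1$, and let $T\in\sA_1$ be homogeneous of weight $2m$, with part of order two equal to $\kappa\cdot bb\neq0$. If $Tx$ is isotropic, then $T=\Lambda_a(H)(\kappa\cdot bb)$ for some $H$.\end{lemma}
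\begin{proof} In describing words we ignore the letter $z$. Write $T=\kappa\cdot bb+T_1+T_1'+T_0$. The words of $T_1$ have one letter $b$ and $m$ letters $a$. The words of $T_1'$ have one letter $xx^\ast$ or $y^\ast y$, and $m-1$ letters $a$. Finally, $T_0=\lambda\cdot a^{2m}$.

Let $E(g)$ be the part of $D_{\kappa\cdot bb}\,g+D_g(\kappa\cdot bb)$ which comes from pairing $a$ with $b$. By \eqref{D}, a decomposition $g=g_1ag_2$ contributes the four words
\begin{equation}-g_1b\,\eta\,g_2,\qquad bg_2\,\eta\,g_1,\qquad-g_1\,\eta\,bg_2,\qquad g_2\,\eta\,g_1b.\label{four}\end{equation}
The coefficient of each is a product of $\kappa$ and of the coefficient of $g$.

Suppose that every word of $g\neq0$ has length at least two, and contains $a$ but not $b$. Then $E(g)\neq0$. Indeed, only the first two words in \eqref{four} have $b$ to the left of $\eta$. The first cannot cancel if $g_1$ is non-empty, and the second cannot cancel if $g_2$ is non-empty.

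Consider the terms of order two in $D_{Tx}(Tx)=0$. Those containing $x^\ast$ or $y^\ast$ give $E(T_1')=0$, so $T_1'=0$. Hence $T\in F$ is isotropic, and $E(T_1)=0$.

Suppose that $T_1\neq0$, so that $m\geq2$ is an integer, and write $T_1=\sum\mu_i\cdot a^iba^{m-i}$. We look at the words of $E(T_1)$ with both letters $b$ to the left of $\eta$. Those which begin with $a$ give $\mu_i=0$ for $0<i<m$. The words $ba^jb\,\eta\,a^{m-1-j}$ give
$$\mu_0(s,Z,Z')\,\kappa(Z'_{\rm first},Z_{\rm last},s')=\mu_m(Z',Z,s')\,\kappa(s,Z_{\rm first},Z'_{\rm last}).$$
Here $s,s'$ are variables, and $Z,Z'$ are strings of $j+1$ and $m-j$ variables, for $0\leq j<m$. Consequently
$$\mu=\frac{\mu_0(s,z_0,\dots,z_m)}{\kappa(s,z_0,z_m)},\qquad\mu'=\frac{\mu_m(z_0,\dots,z_m,s')}{\kappa(z_0,z_m,s')}$$
do not depend on $s,s'$, and $\mu(Z,Z')=\mu'(Z',Z)$ for every $j$. As $m\geq2$, it follows that $\mu=\mu'$ is cyclically invariant. Its denominator involves only $z_0$ and $z_m$, so it is a polynomial. With $\partial_aH=\mu\cdot a^m$, the element $\Lambda_a(-H)T$ has no part of order one.

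We may therefore assume that $T_1=0$. Then $E(T_0)=0$, and so $T_0=0$.\end{proof}

\section{Generators of $\sG$}

Let $\sH'\subset\sH$ be generated by $SL(2,S)$ and all $\Lambda_w(H)$. It contains $\sC$, by \cite{Cz,ML1}. It also contains all {\em translations}, i.e. the elements of $\sH$ which add polynomials in $z$ to $a$ and $b$. Put
$$e(t)=\begin{pmatrix}t&1\\1&0\end{pmatrix}.$$
By \eqref{nagao} and the Bruhat decomposition, every element of $GL(2,\sA_1)$ is of the form $g\,e(t_{r-1})\cdots e(t_0)\,g'$, with $g,g'$ constant and all $t_k$ non-constant.

\begin{proposition}\label{descent} Let $\phi\in\sG$ and $M_\phi=e(t_{r-1})\cdots e(t_1)e(t)$, where $r\geq1$ and $t_1,\dots,t_{r-1}$ are non-constant. Then $t=t_\psi$ for some $\psi\in\sH'$.\end{proposition}

Let us first deduce the statement about generators in Theorem \ref{main}. By \eqref{M}, replacing $\phi$ with $\psi^{-1}\phi$, where $\psi\in\sH$, has the effect
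\begin{equation}t\mapsto\psi^{-1}(t-t_\psi),\qquad t_k\mapsto\psi^{-1}(t_k).\label{move}\end{equation}
Since $e(0)$ is constant, the proposition allows us to lower $r$. By induction, $\sG$ is generated by $\sG_1$ and $\sH'$. The case $r=1$ shows that $\sH=\sH'\sC=\sH'$.

The rest of this section is the proof of Proposition \ref{descent}. We have to reach $t=0$ by the moves \eqref{move} with $\psi\in\sH'$.

\subsection{The first partial quotient}
Put
$$p=y^\ast+tx,\qquad q=x^\ast+yt,$$
and let $d$ be a degree function of either kind. Then there is a homogeneous $T\in\sA_1$ such that one of the following holds:
\begin{itemize}
\item[(A)] $\bar p=Tx$ and $\bar q=yT$, and their weight exceeds that of $y^\ast$;
\item[(B)] $\bar p=y^\ast+Tx$ and $\bar q=x^\ast+yT$.
\end{itemize}
This is clear for the first kind. For the second kind it holds because $\Phi(p)=y^\ast+\eta_y+t'x$ and $\Phi(q)=x^\ast+\eta_x+yt'$, with the same $t'$. In particular, $d(p)>d(x)$.

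We have $\phi(x)=Pp+P_1x$, where $(P,P_1)$ is the first row of $e(t_{r-1})\cdots e(t_1)$. Refine $d$ lexicographically by the length of the longest path in the leading form. Every non-constant element of $\sA_1$ has positive refined degree. By induction, the refined degree of $P$ is the sum of those of $t_1,\dots,t_{r-1}$, and that of $P_1$ is smaller. Hence $P\neq0$ and $d(P_1)\leq d(P)$. The same argument applies to $\phi(y)$, and we obtain
\begin{equation}f:=\ol{\phi(x)}=\bar P\,\bar p,\qquad g:=\ol{\phi(y)}=\bar q\,\bar P'\label{fg}\end{equation}
for some $P'\in\sA_1$. The elements $\phi(x),\phi(y)$ are locally nilpotent, isotropic and in involution. Thus Proposition \ref{lead} and Lemma \ref{factor} apply to \eqref{fg}.

\begin{lemma}\label{caseA} Suppose that $\gamma=0$, that (A) holds, and that $T$ is a leading form. Then $T\in\cx\langle z,w'\rangle$, where $w'$ is one of the elements listed in Lemma \ref{rent}.\end{lemma}
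\begin{proof} Since $D_f$ kills $f$ and $g$, Lemma \ref{closed} gives $D_fx=D_fy=0$. Hence $f=hx$ with $h=\bar PT\in F$, and both factors of $h$ lie in $F$. On $F$ we have $D_f=D_h^{x\eta}$, so $h$ is isotropic. A power of $D_h$ kills $a$ and $\kappa\cdot b$ for some $\kappa\neq0$. As $D_hz=0$, it also kills $b$. Now apply Lemma \ref{rent}.\end{proof}

\begin{lemma}\label{caseB} Suppose that (B) holds. Then $T=t_\psi$ for some $\psi\in\sH$ which preserves weights. Moreover, $\psi\in SL(2,S)$ if $d$ is the degree, $\psi$ is a translation if $\gamma>0$, and $\psi=\Lambda_a(H)$ if $d$ is of the second kind.\end{lemma}
\begin{proof} The weight of $T$ is $1+m-\gamma$. Hence a word of $T$ containing $x^\ast$ or $y^\ast$ contains only one of them, and contains neither $a$ nor $b$. Therefore $D=D_{\bar p}^\theta$ preserves the subalgebra $\sS$ generated by $R,x,y,a,b,\theta$, and also the subalgebra generated by $R,x,y,\theta$.

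We first show that a power of $D$ kills every leading form in $\sS$. By \eqref{rules},
$$D_f=D_{\bar p}^{\eta\bar P}+D_{\bar P}^{\bar p\eta}.$$
By Lemma \ref{factor}, both summands kill $\bar p$ and $\bar P$. They therefore preserve the ideal $I\subset\sA\langle\eta\rangle$ generated by $\bar p\eta$, and the second one has its image in $I$. Thus, for $u\in\sS\cap\sA$,
$$D_f^Nu\equiv(D^Nu)\big|_{\theta=\eta\bar P}\mod I.$$
The map $\sS\to\sA\langle\eta\rangle/I$, $\theta\mapsto\eta\bar P$, is injective. Indeed, dividing by $I$ replaces each tensor factor $\sA\pi_2$ in front of a letter $\eta$ with $\sA\pi_2/\sA\bar p$. For elements coming from $\sS$ these factors lie in $\cx\pi_2+\sA x$, which meets $\sA\bar p$ trivially. The claim now follows from Proposition \ref{lead}(b).

In particular, $D$ is locally nilpotent on the subalgebra generated by $R,x,y,\theta$. The last nonzero element $D^Nx$ is left divisible by $x$ in this subalgebra, so $Dx=0$ by Lemma \ref{closed}. This means that $T$ does not contain $x^\ast$. The same argument for $\bar q$, with left and right exchanged, shows that $T$ does not contain $y^\ast$. Hence $T\in F$. With $\vartheta=x\theta$ we have
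$$Dy=-\theta,\qquad Dz=-\vartheta,\qquad Da=-\partial_b(T\vartheta),\qquad Db=\partial_a(T\vartheta).$$

If $d$ is of the first kind, then $D$ is locally nilpotent on $F\langle\vartheta\rangle$, by what we have shown. Let $d$ be of the second kind. Then $T$ is a combination of the words $a^{m+1},ab,ba$, so $Da=\mu\cdot\vartheta a+\mu'\cdot a\vartheta$. Suppose that $Da\neq0$, and let $D_0$ be the part of $D|_{\cx\langle z,a,\vartheta\rangle}$ of highest degree in $z$. It kills $z$, and a power of it kills $a$. However, for every $N$, one of the words $\vartheta^Na$, $a\vartheta^N$ occurs in $D_0^Na$, with a product of nonzero polynomials as coefficient. This contradiction shows that $Da=0$. Thus $T$ does not contain $b$, and again $D$ is locally nilpotent on $F\langle\vartheta\rangle$.

Put $C=[a,b]-[z,T]$, so that $c_1=C+x\bar q-\bar py$ and $c_2=y\bar p-\bar qx$. We know that $Dc=[\bar p,\theta]$ and $D\bar p=Dx=0$. The formula for $c_2$ gives $D\bar q=0$, and then the formula for $c_1$ gives $DC=0$.

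The automorphism $e^D$ of $F\langle\vartheta\rangle$ sends $z$ to $z-\vartheta$. It induces an isomorphism
$$\cx\langle\vartheta,a,b\rangle=F\langle\vartheta\rangle/(z)\longrightarrow F\langle\vartheta\rangle/(z-\vartheta)=F.$$
This sends $\vartheta$ to $z$. If $a',b'$ are the images of $a,b$, then $e^DC=C$ becomes $[a',b']=C$. By Lemma \ref{H}, $(a,b)\mapsto(a',b')$ defines a $\psi\in\sH$ with $t_\psi=T$. It preserves weights by construction.

If $d$ is the degree, then $\psi\in SL(2,S)$ by Lemma \ref{H}(b). If $\gamma>0$, then $T$ has degree at most $1$, so $Da,Db\in\cx\langle z,\vartheta\rangle$ and $\psi$ is a translation. For the second kind, $\psi$ fixes $a,x,y$, and every such element of $\sG$ is of the form $\Lambda_a(H)$ by \cite[Proposition 7.2]{BP}.\end{proof}

\subsection{Lowering the degree}
Suppose that $t$ has degree $n\geq3$. Lemma \ref{caseA}, applied to the degree, gives a primitive form $w$ with $t_{[n]}\in\cx\langle z,w\rangle$. We now use the degree functions of the second kind attached to $w$.

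We have $\nu(p_{[n]})=0$, while $\nu(p_{[2]})$ is $1$ or $2$, since $p_{[2]}$ contains $y^\ast$. Let $m$ be the largest number for which $d(p)=n$. By \eqref{second}, $1<m\leq n-1$. The leading form $\bar p$ has a nonzero part of order zero, and also a nonzero part of positive order. The components $p_{[0]},p_{[1]}$ do not contribute to it.

We claim that there is an $H$ of degree $m+1$ such that $\Lambda_a(-H)\bar p$ has no part of order zero. There are three cases.

{\em 1. The component $p_{[2]}$ does not contribute to $\bar p$.} Then (A) holds, and $T$ is the leading form of $\sum_{k\geq3}t_{[k]}$. Since $T$ has a part of positive order, Lemma \ref{caseA} gives $T\in\cx\langle z,b+\partial_aH\rangle$. Thus $\Lambda_a(-H)\bar p\in\cx\langle z,b\rangle x$.

{\em 2. It contributes, and $\nu(p_{[2]})=2$.} Then $n=2m$ and (A) holds. Moreover $\sigma(p_{[2]})=(\kappa\cdot bb)x$ with $\kappa\neq0$. By Lemma \ref{factor}, $\bar p=Tx$ is isotropic. Lemma \ref{square} gives $\Lambda_a(-H)\bar p=(\kappa\cdot bb)x$.

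{\em 3. It contributes, and $\nu(p_{[2]})=1$.} Then $n=m+1$ and (B) holds. Lemma \ref{caseB} gives $\Lambda_a(-H)\bar p=y^\ast$.

This proves the claim. Apply \eqref{move} with $\psi=\Lambda_w(H)$, which replaces $p$ with $\psi^{-1}(p)$. By Proposition \ref{lead}(c), the new $p$ has $d(p)=n$, and its leading form has no part of order zero. By \eqref{second}, its degree is less than $n$.

Repeating this step, we may assume that $t$ has degree at most $2$. Now (B) holds for the degree, with $T=t_{[2]}$. By Lemma \ref{caseB}, a move with $\psi\in SL(2,S)$ makes the degree of $t$ at most $1$.

Suppose that $t$ is still non-constant. For $m=1$, let $\gamma$ be the largest number for which no word of $t$ has weight exceeding $2-\gamma$. Then $\gamma=2/N$ for an integer $N\geq2$, and (B) holds for the corresponding degree function of the first kind. By Lemma \ref{caseB}, a translation which preserves weights removes the part of $t$ of weight $2-\gamma$. The new $t$ has degree at most $1$, and it is either constant or has a smaller $N$. Finally, a constant $t$ is removed by $\Lambda_a(tz)$. This proves Proposition \ref{descent}.

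\section{Relations in $\sG$}

We now finish the proof of Theorem \ref{main}.

\begin{proof}[Proof of (i)] We know that $\sG_1$ and $\sG_2$ generate $\sG$, and their intersection is $\sC\times B$. Let $\phi$ be a non-empty alternating product of elements of $\sG_1\setminus\sG_2$ and $\sG_2\setminus\sG_1$. By \eqref{M}, $M_\phi$ is an alternating product of constant non-triangular matrices and non-constant lower triangular ones. Hence $M_\phi\neq1$, by \eqref{nagao}.\end{proof}

\begin{proof}[Proof of (ii)] The group $\sL$ is generated by $SL(2,S)$ and the translations, by Lemma \ref{H}(b). An element of $\sL_w$ maps $w$ into $\cx^\ast w+\cx[z]$, and so it normalises the abelian group of all $\Lambda_w(H)$. If $H$ has degree at most $2$, then $\Lambda_w(H)\in\sL_w$. Thus every element of the amalgamated product can be written as
$$\Lambda_{w_1}(H_1)\cdots\Lambda_{w_k}(H_k)\,\ell,\qquad\ell\in\sL,$$
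where consecutive $w_i$ are not proportional and $H_i$ has degree $m_i+1\geq3$. The amalgamated product maps onto $\sH=\sH'$. It remains to see that the image of such an element is not in $\sL$ if $k\geq1$.

Let $w'=\alpha'\cdot a+\beta'\cdot b$ be a primitive form which is not proportional to $w$. Then
$$\Lambda_w(H)w'=w'+(\alpha\beta'-\alpha'\beta)\cdot\partial_wH,\qquad\alpha\beta'-\alpha'\beta\neq0.$$
Suppose that $H$ has degree $m+1\geq3$, and that $f\in F$ has degree $n\geq1$ and top component in $\cx\langle z,w'\rangle$. It follows that $\Lambda_w(H)f$ has degree $nm$ and top component in $\cx\langle z,w\rangle$. By induction, our product sends a suitable primitive form to an element of degree $m_1\cdots m_k>1$.\end{proof}

\begin{remark} The rank of the instantons enters through \eqref{nagao}. We do not know generators of the corresponding groups in rank three or more.\end{remark}

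\section{Wild automorphisms}

This section proves Theorem \ref{wild}. Put $u=z_0+z_1$ and $v=z_0z_1$, so that $S=\cx[u,v]$.

For $\psi\in\sH$ and $o=(o_1,o_2)\in\cx[z]^2$, substitute $(a+o_1,b+o_2)$ for $(a,b)$ in $(\psi(a),\psi(b))$. Let $o'$ be the part of degree zero of the result, and $J_\psi(o)$ the matrix of its part of degree one. The chain rule reads
\begin{equation}J_{\psi\psi'}(o)=J_{\psi'}(o')\,J_\psi(o).\label{chain}\end{equation}
For $\psi\in SL(2,S)$, the matrix $J_\psi(o)$ is the matrix of $\psi$. For $\psi=\Lambda_w(H)$ it is the unipotent matrix
\begin{equation}1+h\begin{pmatrix}-\beta\\ \alpha\end{pmatrix}\begin{pmatrix}\alpha&\beta\end{pmatrix},\qquad h\in S.\label{unip}\end{equation}
Here $h$ is symmetric because $h\cdot w$ is the necklace derivative of an expression quadratic in $w$.

\subsection{The example}
Let $\sH_0$ be generated by all $\Lambda_a(H)$ and $\Lambda_b(H)$. The tame group lies in the group generated by $\sG_1$ and $\sH_0\rtimes(\cx^\ast)^2$, and the latter contains $\sC\times B$. By Theorem \ref{main}(i) and the normal form in an amalgamated product, every tame element of $\sH$ lies in $\sH_0$. By \eqref{chain} and \eqref{unip}, its matrix $J_\psi(o)$ is a product of elementary matrices over $S$.

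Now let $w=u\cdot a+v\cdot b$, and let $t$ be as in Theorem \ref{wild}. Expanding gives
$$[a-zwz,\,b+zw+wz]+[z,t]=[a,b].$$
Thus the automorphism in Theorem \ref{wild} is the element of $SL(2,S)$ with matrix
$$\begin{pmatrix}1-uv&-v^2\\u^2&1+uv\end{pmatrix}.$$
Cohn \cite{C1} proved that this is not a product of elementary and diagonal matrices over $\cx[u,v]$. Hence the automorphism is not tame.

\subsection{The free quotient}
Let $\Gamma=SL(2,S)\rtimes\cx^\ast$, where $\cx^\ast$ rescales $z_0$ and $z_1$. The next lemma adapts \cite{KM}, where the factor $\cx^\ast$ is absent.

\begin{lemma} There is a homomorphism $\varpi$ of $\Gamma$ onto a free group of infinite rank.\end{lemma}
\begin{proof} Let $K=\cx(u)$. The group $\Gamma$ acts without inversions on the Bass--Serre tree of the decomposition \eqref{nagao} of $GL(2,K[v])$. The vertices of this tree are the $K$-spans $V$ of bases of $K[v]^2$, and the lines $K\xi$ spanned by unimodular vectors. The edges are the inclusions $K\xi\subset V$. The group $\Gamma$ maps onto the fundamental group of the quotient graph \cite[\S I.5.4]{Se}. It is enough to find infinitely many edges of that graph which lie on cycles.

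Given an edge, choose a $\cx[u]$-basis $\xi,\xi'$ of $V\cap S^2$, with $\xi$ spanning the given line. Put $\delta=\det(\xi,\xi')\in\cx[u]$. Suppose that $\delta$ is non-constant and that $\xi$ is unimodular over $S$. Then $\xi'\equiv\varrho\,\xi$ modulo $\delta$, for a unique $\varrho\in(\cx[u]/\delta)[v]$. Another choice of basis replaces $\varrho$ with $\lambda\varrho+\mu$, where $\lambda\in\cx^\ast$ and $\mu\in\cx[u]$. The degree of $\delta$ is a $\Gamma$-invariant of the edge, and so is the degree of $\varrho$ in $v$, when it is positive.

For $k\geq1$ consider
$$g_k=\begin{pmatrix}1+uv^k&v^{3k}\\u^3&1-uv^k+u^2v^{2k}\end{pmatrix}\in SL(2,S).$$
Let $\xi_1=(1,0)^T$, let $\xi_2$ be the first column of $g_k$, and let $V_k$ be the span of $\xi_1$ and $(v^k,u^2)^T$. We have a path
$$K^2\supset K\xi_1\subset V_k\supset K\xi_2\subset g_kK^2,$$
whose image in the quotient graph is closed. Its outer edges have constant $\delta$. Its inner edges have $\delta=u^2$, with $\varrho=v^k$ and $\varrho=v^k-uv^{2k}$ respectively. Hence the closed path passes exactly once through the image of $K\xi_1\subset V_k$, which therefore lies on a cycle. These images are distinct for distinct $k$.\end{proof}

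A homomorphism to a free group kills every divisible subgroup. Thus $\varpi$ kills $\cx^\ast$ and all unipotent matrices. Its restriction to $SL(2,S)$ is therefore surjective and invariant under rescaling.

For the generators $\psi$ of $\sH$, the element $\chi(\psi)=\varpi(J_\psi(o))^{-1}$ does not depend on $o$. By \eqref{chain}, the same is true for all $\psi\in\sH$, and $\chi$ is a surjective homomorphism. Conjugation by $(\cx^\ast)^2$ rescales $z$, so $\chi$ extends to $\sG_2$. The extension kills $\sC\times B$, which is generated by divisible subgroups. By Theorem \ref{main}(i), it extends to $\sG$ so as to be trivial on $\sG_1$.

The tame group and all connected algebraic groups are generated by divisible subgroups, and free groups are torsion-free. Hence the kernel of $\chi$ contains the tame group and every algebraic subgroup of $\sG$. This proves Theorem \ref{wild}.

\section{Stable tameness}

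Let $Q^+$ be the quiver $Q$ with an additional loop $a_2$ at the vertex $1$, and put $b_2=a_2^\ast$. We extend the elements of $\sG$ by the identity on $a_2,b_2$. The tame group of $Q^+$ is generated by the affine symplectic automorphisms and by the Hamiltonian flows of necklaces in $z,a,a_2$.

\begin{proof}[Proof of Theorem \ref{stable}] It is enough to consider the generators in Theorem \ref{main}, and the elements of $GL(2,\cx)$ are affine.

As in Lemma \ref{H}(b), the linear action of $Sp(4,S)$ on $(a,b,a_2,b_2)$ extends to the path algebra of the double of $Q^+$. By Kopeiko's theorem \cite{Ko}, the group $Sp(4,\cx[u,v])$ is generated by elementary symplectic matrices. Each of these is conjugate under $Sp(4,\cx)$ to the flow of a necklace $a(h\cdot a)$ or $a(h\cdot a_2)$, with $h\in S$. Hence $Sp(4,S)$ is tame, and so is its subgroup $SL(2,S)$.

Now let $w$ be a primitive form. For $j\neq0$, the flow of the necklace $-j^{-1}wb_2$ lies in $Sp(4,S)$ and sends $ja_2$ to $w+ja_2$. The flow of $H(z,w+ja_2)$ is thus a tame conjugate of the flow of $H(z,ja_2)$, and it is tame. By Lagrange interpolation,
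$$H(z,w)=\sum_{j=1}^N\lambda_jH(z,w+ja_2)$$
for some $N$ and some $\lambda_j\in\cx$. The flows of the summands commute, because $x,y,w,a_2$ are isotropic and pairwise in involution. Their product is $\Lambda_w(H)$, which is therefore tame.\end{proof}

\end{document}
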